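\documentclass[preprint,12pt]{elsarticle}
\usepackage[english]{babel}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\osc}{\operatorname{osc}}

\journal{arXiv}

\begin{document}

\begin{frontmatter}

\title{Chernoff approximations by finitely many shifts keep\\ their full rate of convergence on non-smooth data\\ under a Lie bracket condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

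\begin{abstract}
A Chernoff function built from finitely many shifts of the argument has an atomic kernel. For the heat equation the usual functions of this kind converge on $\theta$-H\"older data no faster than $n^{-\theta/2}$. We show that this loss is exceptional. Suppose that the Lie brackets of length at least two of the vector fields of the Chernoff function span $\R^d$. Then order $m$ on smooth data implies the rate $n^{-m}$ on every H\"older function and on indicators of convex sets. It also implies a local limit theorem on balls of radius $n^{-M}$, for any $M$. For analytic periodic H\"ormander systems the condition fails only if some function of the diffusion is a Brownian motion with drift, and in that case we prove lower estimates. As applications, we find when the three-point Chernoff function and the Euler scheme with discrete increments have first order on discontinuous data. We also obtain, for every uniformly elliptic operator with smooth bounded coefficients, positive Chernoff functions of any order on all H\"older data.
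\end{abstract}

\begin{keyword}
Chernoff product formula \sep rate of convergence \sep non-smooth initial data \sep H\"ormander condition \sep Euler scheme \sep cubature on Wiener space

\textit{MSC 2020:} 47D06; 35H10; 41A25; 60H35; 65C30
\end{keyword}


\end{frontmatter}

\tableofcontents

\section{Introduction}

We study how fast the Chernoff approximations $S(t/n)^nf$ \cite{Chernoff} approach the solution $e^{tL}f$ of a parabolic equation when the initial condition $f$ is not smooth.

{\bf The problem and why it matters.} Galkin and Remizov \cite{GR} proved that the error is $O(n^{-m})$ if $S(t)f$ has the Taylor polynomial of $e^{tL}f$ up to degree $m$. This requires about $2m+2$ derivatives of $f$. They emphasized that the rate depends on $f$ as well as on $S$, and this dependence was later explored numerically in \cite{KNR}. Their model example is the Chernoff function of Remizov \cite{Rem} for $Lf=af''+bf'+cf$:
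\begin{equation}\label{three}
\begin{split}
(S(t)f)(x)={}&\tfrac14f\big(x+2\sqrt{a(x)t}\big)+\tfrac14f\big(x-2\sqrt{a(x)t}\big)\\
&+\tfrac12f\big(x+2b(x)t\big)+tc(x)f(x).
\end{split}
\end{equation}
It uses finitely many values of $f$, as do the Euler scheme with coin-tossing increments \cite{KP} and cubature on Wiener space \cite{LV}. Such operators do not smooth, so one expects their order to collapse on rough data. We prove that under a simple bracket condition no order is lost at all.

{\bf Definitions.} We write $\|f\|$ for the supremum norm on $\R^d$ and put $|f|_\ell=\sum_{|\alpha|\le\ell}\|\partial^\alpha f\|$. The class $C_b^\infty$ consists of the functions with $|f|_\ell<\infty$ for all $\ell$. Vector fields are identified with first-order operators, and $\exp(V)$ is the time-one map of the flow of $V$. Let $\mathcal B$ be the class of functions of $(\e,x)\in[0,\e_0]\times\R^d$ that are bounded together with all their derivatives.

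\begin{definition}\label{defshift}
A \emph{shift function} is a family of operators
\begin{equation}\label{shift}
(S(t)f)(x)=\sum_{j=1}^Nw_j(\e,x)\,f\big(F_j(\e,x)\big)+t\,c_0(x)f(x),\qquad t=\e^2,
\end{equation}
with real $w_j,\,F_j-x\in\mathcal B$ and $c_0\in C_b^\infty$, such that
$$
w_j=p_j+\e\gamma_j(x)+O(\e^2),\qquad F_j=x+\e V_j(x)+O(\e^2),
$$
where $p_j>0$ are constants and
\begin{equation}\label{centre}
\sum_jp_j=1,\qquad\sum_j\gamma_j=0,\qquad\sum_jp_jV_j=0.
\end{equation}
Define $Z_j$ by $F_j=\exp(\e V_j+\e^2Z_j)+O(\e^3)$ and put $V_0=\sum_jp_jZ_j$. We call $V_0,V_1,\dots,V_N$ the \emph{fields of $S$}.
\end{definition}

Conditions \eqref{centre} say that $S(t)f=f+O(t)$ for smooth $f$. We take $\e_0$ so small that $w_j>0$ and $\|DF_j-I\|\le1/2$. Then each $F_j$ is a diffeomorphism and $\|S(t)\|\le1+Ct$. For $f\in C_b^\infty$ Taylor's formula gives $S(t)f=f+tLf+O(t^{3/2})$, where
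\begin{equation}\label{gen}
L=\frac12\sum_{j=1}^Np_jV_j^2+V_0+\sum_{j=1}^N\gamma_jV_j+c,\qquad c\in C_b^\infty .
\end{equation}
If all $\gamma_j$ vanish, $V_0$ is the Stratonovich drift of $L$. Ellipticity is not assumed.

Let $X$ be the diffusion with generator $L-c$. For bounded Borel $f$ set
$$
(e^{tL}f)(x)=\E_x\Big[e^{\int_0^tc(X_s)ds}f(X_t)\Big].
$$
This positive semigroup is bounded in each norm $|\cdot|_\ell$, locally uniformly in $t$, by the smoothness of stochastic flows \cite{Kunita}. The telescoping argument of \cite[Section 3]{GR} therefore gives
\begin{equation}\label{conv}
\lim_{n\to\infty}\|S(t/n)^nf-e^{tL}f\|=0,\qquad f\in C_b^\infty,
\end{equation}
locally uniformly in $t$. By density, $S$ is a Chernoff function for $L$ on the bounded uniformly continuous functions.

\begin{definition}
A shift function has \emph{order} $m\in\{1,2,\dots\}$ if
$$
\Big\|S(t)f-\sum_{k=0}^m\frac{t^kL^kf}{k!}\Big\|=O(t^{m+1})\quad\text{for every }f\in C_b^\infty .
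$$
\end{definition}

\begin{definition}\label{defH}
A \emph{bracket} is an iterated commutator of $V_0,\dots,V_N$, with any arrangement of parentheses. Its \emph{length} is the number of its letters. Its \emph{weight} is that number with each $V_0$ counted twice. A finite family $\mathcal Y$ of fields \emph{spans uniformly} if $\sum_{Y\in\mathcal Y}\langle Y(x),\xi\rangle^2\ge c_*|\xi|^2$ for some $c_*>0$ and all $x,\xi\in\R^d$. Our hypothesis is:
\begin{itemize}
\item[(H)] some finite family of brackets of length at least two spans uniformly.
\end{itemize}
\end{definition}

Thus (H) is H\"ormander's condition with the fields themselves removed from the list.

{\bf A one-dimensional illustration.} For $Lf=f''$ the function \eqref{three} is a random walk on a lattice. At $x=0$ the operator $S(t/n)^n$ cannot distinguish $0$ from $n^{-\theta/2}\big(1-\cos(\pi x\sqrt{n/t})\big)$. So its error on the unit ball of the H\"older space $C^\theta$ is at least of order $n^{-\theta/2}$. Now consider another Chernoff function for the same equation:
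$$
(S(t)f)(x)=\frac14\sum_\pm\Big[f\big(x\pm2\sqrt t\cos x\big)+f\big(x\pm2\sqrt t\sin x\big)\Big].
$$
It satisfies (H), because $[\cos x\,\partial,\sin x\,\partial]=\partial$. By theorem~\ref{main}, its error is $O(1/n)$ on every H\"older function, however small the exponent, and on every function of bounded variation.

{\bf The main result and the idea behind it.} Put
$$
\|f\|_*=\sup_y\int_{B(y,1)}|f|\,dx,\qquad(\osc_\delta f)(x)=\sup_{B(x,\delta)}f-\inf_{B(x,\delta)}f,
$$
where the balls are open. Theorem~\ref{main} states that under (H) a shift function of order $m$ satisfies
\begin{equation}\label{mainintro}
\|S(t/n)^nf-e^{tL}f\|\le C\big(n^{-m}\|f\|_*+\|\osc_{n^{-M}}f\|_*\big)
\end{equation}
for \emph{every} $M$, with $C$ independent of $f$ and $n$. The steps of the walk have size $n^{-1/2}$, yet its law resolves all polynomial scales.

The reason is as follows. By an energy identity, the discrete solution is almost invariant under each map $F_j$, and hence under commutators of products of these maps. A commutator of weight $q$, formed at the scale $\tau\gg n^{-1/2}$, moves points by about $\tau^q$. Condition (H) supplies spanning brackets of arbitrarily large weight. So the solution is almost invariant under displacements far smaller than the step, and it cannot oscillate at the corresponding frequencies. The drift needs separate treatment, because a deterministic product that produces it is too long. We use a random product, whose errors are orthogonal.

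{\bf Relation to earlier work.} The Chernoff approximations of higher order in \cite{GR,RV,Koud} are analysed for smooth data. In particular, Koudjinan \cite{Koud} combines Chernoff products on the line by Richardson extrapolation. For parabolic equations he obtains the rate $n^{-2m}$ on $H^{2m+\delta}$, and exponential rates for analytic coefficients and data.

For rough data the closest results are probabilistic. Bally and Talay \cite{BT} proved first order on bounded measurable functions for the Euler scheme with Gaussian increments. Bally and Rey \cite{BR} treated schemes of any order whose increments have an absolutely continuous component. These proofs integrate by parts in the noise, which is impossible for \eqref{shift}. For finitely supported increments, Kusuoka \cite{Kus} and Lyons and Victoir \cite{LV} recover the order on Lipschitz data by using unequal time steps. With the equal steps of a Chernoff product their bound is $O(n^{-1/2})$, whatever the order. For sums of independent discrete variables, rates beyond $n^{-1/2}$ are known under Diophantine conditions; see \cite{Bobkov}. No arithmetic condition is needed here. We know of no earlier theorem giving the full order of a nonlinear atomic scheme with equal steps on such data.

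Several ideas are borrowed. Passing from almost invariance under flows to almost invariance under their commutators is H\"ormander's method \cite{Hor}. Iterated commutators were used to damp high frequencies for random walks on compact groups by Dolgopyat \cite{Dol}; see also \cite{Varju}. The dyadic estimate in lemma~\ref{moves} follows Davie \cite{Davie}. Lemma~\ref{long} is a quantitative form of the Frattini argument for nilpotent Lie algebras, and proposition~\ref{analytic} is in the spirit of Nagano \cite{Nagano}.

{\bf Applications.} For analytic periodic coefficients, the function \eqref{three} has first order on all H\"older data, for all $t>0$, if and only if $(2b-a')/\sqrt a$ is not constant (theorem~\ref{threeth}). Under (H), the Euler scheme with coin-tossing increments approximates the probabilities of all convex sets with error $O(1/n)$ (example~\ref{euler}). Every uniformly elliptic operator with coefficients in $C_b^\infty$ has positive shift functions that converge at any prescribed power rate on all H\"older data (theorem~\ref{anyorder}).

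{\bf Plan and scope.} Section~\ref{slow} describes what happens when (H) fails, section~\ref{fast} proves \eqref{mainintro}, and section~\ref{appl} contains the applications. All estimates are for a fixed $t>0$. The constants are not explicit, and we claim no uniformity as $t\to0$.

\section{Examples of slow convergence}\label{slow}

\begin{definition}
A \emph{Brownian coordinate} for $V_0,\dots,V_N$ is a function $\phi$ with $\nabla\phi\in C_b^\infty$ such that each $V_j\phi$, $0\le j\le N$, is a constant $\zeta_j$, and $\zeta_1,\dots,\zeta_N$ are not all zero.
\end{definition}

By It\^o's formula, $\phi(X_t)$ is then a non-degenerate Brownian motion plus a bounded drift. The drift is constant if all $\gamma_j$ vanish. The form $d\phi$ annihilates all brackets of length at least two, so (H) fails. For $0<\theta\le1$ put
$$
\mathcal E_n^\theta(t)=\sup\big\{\|S(t/n)^nf-e^{tL}f\|:\ \|f\|_{C^\theta}\le1\big\}.
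$$

\begin{proposition}\label{lattice}
Let the fields of a shift function $S$ have a Brownian coordinate with $\zeta_1,\dots,\zeta_N\in2\pi\mathbb Z$. Then $\liminf_n n^{\theta/2}\mathcal E_n^\theta(t)>0$ for all sufficiently small $t>0$ and all $\theta\in(0,1]$.
\end{proposition}

\begin{proof}
Let $\e^2=t/n$ and $f=e^{i\phi/\e}$, so that $\|f\|_{C^\theta}\le C\e^{-\theta}$. Since $V_j^2\phi=0$, we have $\phi\circ F_j=\phi+\e\zeta_j+\e^2Z_j\phi+O(\e^3)$. Hence
$$
S(\e^2)f=f\cdot\Big(\sum_jw_j(1+i\e Z_j\phi)+O(\e^2)\Big)=e^{i\e\zeta_0}f+O(\e^2).
$$
Telescoping gives $\|S(t/n)^nf-e^{in\e\zeta_0}f\|\le Cte^{Ct}\le1/2$ for small $t$. So $|S(t/n)^nf|\ge1/2$ everywhere. By Girsanov's theorem the law of $\phi(X_t)$ is absolutely continuous, so $(e^{tL}f)(0)\to0$ by the Riemann--Lebesgue lemma. It remains to take the real or the imaginary part of $f$.
\end{proof}

Without commensurability of the $\zeta_j$ we have the following example.

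\begin{proposition}\label{few}
Let the fields $V_0,\dots,V_N\in C_b^\infty$ have a Brownian coordinate. The shift function
$$
S(\e^2)f=\frac12\sum_{j=1}^N\sum_\pm p_j\,f\circ\exp(\pm\e V_j+\e^2V_0)
$$
has fields $V_0,\pm V_j$ and order one, and $\liminf_n n^{N\theta}\mathcal E^\theta_n(t)>0$ for all $t>0$ and $\theta\in(0,1]$.
\end{proposition}

\begin{proof}
The function is even in $\e$, so it has order one. Each of its maps adds $\pm\e\zeta_j+\e^2\zeta_0$ to $\phi$. After $n$ steps from $0$, the value of $\phi$ therefore lies in a set $A$ of at most $(2n+1)^N$ points. The function $f=\min\{1,\operatorname{dist}(\phi,A)\}^\theta$ is bounded in $C^\theta$, and $(S(t/n)^nf)(0)=0$. The variable $\phi(X_t)$ has a Gaussian density, so with probability at least $1/2$ its distance from $A$ exceeds $C^{-1}n^{-N}$. Hence $(e^{tL}f)(0)\ge C^{-1}n^{-N\theta}$.
\end{proof}

By the uniform boundedness principle, in both propositions there is a single $f\in C^\theta$ whose error is not $O(1/n)$, provided $\theta$ is small enough. In the analytic case there is no other obstruction to (H).

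\begin{proposition}\label{analytic}
Let $V_0,\dots,V_N$ be real-analytic and periodic with respect to a lattice of full rank. Suppose that $V_1,\dots,V_N$ and the brackets of length at least two together span $\R^d$ at every point. Then either \textup{(H)} holds or there is a Brownian coordinate.
\end{proposition}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra generated by the fields. If (H) fails, then by compactness there are a point $x_0$ and a covector $\alpha_0\ne0$ such that the functional $\lambda(Y)=\langle\alpha_0,Y(x_0)\rangle$ vanishes on $[\mathfrak g,\mathfrak g]$.

Choose $Y_1,\dots,Y_d\in\mathfrak g$ forming a frame near $x_0$. Define an analytic form $\alpha$ near $x_0$ by $\alpha(Y_i)=\lambda(Y_i)$, so that $\alpha(x_0)=\alpha_0$. For $Y=\sum y_iY_i\in\mathfrak g$ put $u_Y=\alpha(Y)$. Then
$$
Y_ku_Y=u_{[Y_k,Y]}-\sum_iy_i\,u_{[Y_k,Y_i]}.
$$
All $u_Y$ with $Y\in[\mathfrak g,\mathfrak g]$ vanish at $x_0$. By this identity and induction they vanish there to infinite order, hence identically near $x_0$. The identity now gives $u_Y\equiv\lambda(Y)$ near $x_0$ for every $Y\in\mathfrak g$.

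Consequently, every determinant of size $d+1$ with rows $(Y(x),\lambda(Y))$, $Y\in\mathfrak g$, vanishes near $x_0$, and so everywhere. As $\mathfrak g$ spans at every point, the equations $\alpha(Y)=\lambda(Y)$, $Y\in\mathfrak g$, define a unique analytic periodic form on $\R^d$. It is closed, because $d\alpha(Y,Y')=-\lambda([Y,Y'])=0$. Write $\alpha=d\phi$. Then $V_j\phi=\lambda(V_j)$, and the spanning assumption shows that these constants do not all vanish for $j\ge1$.
\end{proof}

\section{Full rate of convergence on non-smooth data (main result)}\label{fast}

Throughout this section $S$ is a shift function, $h=\e^2$ is small, and $U_jg=g\circ F_j$. We write $\|g\|_s$ for the norm of the Sobolev space $H^s(\R^d)$, $s\in\mathbb Z$. For $s\ge0$ it is given by $\|g\|_s^2=\sum_{|\alpha|\le s}\|\partial^\alpha g\|_{L^2}^2$, and for $s<0$ it is the dual norm. The constants depend on the weights $w_j$ only through the $p_j$ and bounds for derivatives of the $w_j$. They never depend on $h$ or $g$.

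We begin with stability and an energy inequality.

\begin{lemma}\label{stab}
For $s\in\mathbb Z$ and $kh\le T$ we have $\|S(h)^kg\|_s\le C_{s,T}\|g\|_s$. Moreover,
\begin{gather}
\sum_jp_j\|U_jg\|_0^2\le(1+Ch)\|g\|_0^2,\label{meansq}\\
\sum_j\|U_jg-S(h)g\|_0^2\le C\big(\|g\|_0^2-\|S(h)g\|_0^2\big)+C'h\|g\|_0^2.\label{energy}
\end{gather}
\end{lemma}

\begin{proof}
Put $T_jg=p_j^{-1}w_jU_jg$ and $S_0=\sum p_jT_j$, so that $S(h)=S_0+hc_0$. Let $s\ge0$ and $g\in C_c^\infty$. The chain rule and the substitutions $y=F_j(\e,x)$ give
$$
\Theta(\e):=\sum_jp_j\|T_jg\|_s^2=\sum_{|\alpha|,|\alpha'|\le s}\int b_{\alpha\alpha'}(\e,y)\,\partial^\alpha g\,\partial^{\alpha'}g\,dy,\qquad b_{\alpha\alpha'}\in\mathcal B .
$$
Hence $|\Theta''|\le C\|g\|_s^2$. Also $\Theta(0)=\|g\|_s^2$ and, by \eqref{centre},
$$
\Theta'(0)=2\Big\langle g,\sum_j(p_jV_j+\gamma_j)g\Big\rangle_s=0 .
$$
So $\Theta\le(1+Ch)\|g\|_s^2$. By convexity, the norm of $S(h)$ in $H^s$ is at most $1+Ch$.

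The $L^2$-adjoint of $S$ is again a shift function. Its maps are $F_j^{-1}$, and $V_j,\gamma_j$ are replaced by $-V_j$, $\gamma_j-p_j\operatorname{div}V_j$. This proves stability for $s<0$.

Inequality \eqref{meansq} is the bound for $\Theta$ with $s=0$ and $w_j\equiv p_j$. For \eqref{energy}, combine that bound with the identity
$$
\sum_jp_j\|T_jg-S_0g\|_0^2=\sum_jp_j\|T_jg\|_0^2-\|S_0g\|_0^2
$$
and with $T_j=U_j+O(\e)$, $S_0=S(h)+O(h)$ in the operator norm of $L^2$.
\end{proof}

\begin{lemma}\label{cons}
If $S$ has order $m$ and $\mu=4m+2$, then for all $s\in\mathbb Z$
$$
\|S(h)g-S(h/2)^2g\|_s\le C_sh^{m+1}\|g\|_{s+\mu}.
$$
\end{lemma}

\begin{proof}
The Taylor polynomial of $S(\e^2)g$ of degree $2m+1$ in $\e$ is $Q(h)g$, where $Q(h)=\sum_{k\le m}h^kL^k/k!$. The derivative of order $2m+2$ in $\e$ is a finite sum of terms $b\cdot(\partial^\alpha g)\circ F_j$ with $b\in\mathcal B$ and $|\alpha|\le2m+2$. Multiplication by $b$ and composition with $F_j$ are bounded in every $H^s$. Hence $R(h)=S(h)-Q(h)$ has norm $O(h^{m+1})$ from $H^{s+2m+2}$ to $H^s$. Now write
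$$
S(h/2)^2=Q(h/2)^2+R(h/2)Q(h/2)+S(h/2)R(h/2),
$$
and note that $Q(h/2)^2-Q(h)$ contains only the terms $h^kL^k$ with $m<k\le2m$.
\end{proof}

The next lemma is the reason why brackets of length two are enough.

\begin{lemma}\label{long}
If \textup{(H)} holds, then for every $k$ some finite family of brackets of length at least $k$ spans uniformly.
\end{lemma}

\begin{proof}
Let $\mathcal Y$ be the family in (H), and fix $x_0$. For $0\le j\le N$ we can write $V_j(x_0)=\sum_{Y\in\mathcal Y}c_{jY}Y(x_0)$ with coefficients bounded independently of $x_0$. The fields $E_j=V_j-\sum c_{jY}Y$ vanish at $x_0$, and so do all their commutators.

Take any bracket $B$, substitute $E_j$ for each letter $V_j$, and expand. The result vanishes at $x_0$. It equals $B$ plus a combination, with bounded coefficients, of strictly longer brackets $B'$ from a finite list independent of $x_0$. Therefore
$$
|\langle B(x_0),\xi\rangle|\le C\sum_{B'}|\langle B'(x_0),\xi\rangle|.
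$$
Applying this to every member of a uniformly spanning family raises its minimal length by one.
\end{proof}

We now regard the discrete solution as a function of time and space. Fix $\delta>0$, on which the constants may depend, and put $K=\lfloor\delta/h\rfloor$. Let $\chi$ be a Lipschitz function that vanishes outside $(0,1)$ and equals $1$ on $[1/3,2/3]$. Let $\HH$ be the Hilbert space of sequences $H=(H_k)_{k\in\mathbb Z}$ in $L^2$, with $\|H\|_\HH^2=h\sum_k\|H_k\|_0^2$. For a real function $g$ with $\|g\|_0=1$ set
$$
g_k=S(h)^kg,\qquad G_k=\chi(k/K)\,g_k,
$$
with $G_k=0$ for $k<0$. Define $(\U_jH)_k=H_{k-1}\circ F_j$.

\begin{lemma}\label{inv}
We have $\|G\|_\HH\le C$, $\|\U_jG-G\|_\HH\le C\e$ and $\big\|\sum_jp_j\U_jG-G\big\|_\HH\le C\e^2$.
\end{lemma}

\begin{proof}
The first bound follows from lemma~\ref{stab}. Put $d_{jk}=U_jg_{k-1}-g_k$. Summing \eqref{energy} over the steps gives $\sum_{k=1}^K\|d_{jk}\|_0^2\le C$. For $1\le k\le K$,
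$$
(\U_jG-G)_k=\chi\big((k-1)/K\big)\,d_{jk}+O(h)\,g_k,
$$
and the other components vanish. This gives the second bound. Next,
$$
\sum_jw_jd_{jk}=\Big(1-\sum_jw_j\Big)g_k-hc_0g_{k-1}=O(h)\quad\text{in }L^2.
$$
Hence $\sum_jp_jd_{jk}=\sum_j(p_j-w_j)d_{jk}+O(h)$. Since $p_j-w_j=O(\e)$, the third bound follows.
\end{proof}

The following lemma is the core of the proof.

\begin{lemma}\label{moves}
Let $Y$ be a bracket of length at least two and of weight $q$. There are $C,\tau_0>0$ with the following property. For every $\tau\in[\e^{1/3},\tau_0]$ of the form $\tau=2^{\nu/2}\e$, $\nu\in\mathbb N$, there is a diffeomorphism $\Phi$ of $\R^d$ such that
$$
|\Phi-\id-\tau^qY|_1\le C\tau^{q+1},\qquad\|G\circ\Phi-G\|_\HH\le C\tau .
$$
The map $\Phi$ may depend on $g$, but $C$ and $\tau_0$ do not.
\end{lemma}

\begin{proof}
Fix $\ell\ge2q+1$. For maps, $O(\cdot)$ refers to the norm $|\cdot|_\ell$, and $\tau_0$ is small. We use two standard facts.

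First, let $|\Phi-\id|_\ell,\,|\Psi-\id|_\ell\le\sigma$ and $|E-\id|_{\ell+1}\le\sigma'$, with $\sigma,\sigma'$ bounded. The chain rule gives
\begin{equation}\label{chain}
|R\circ\Phi|_\ell\le(1+C\sigma)|R|_\ell,\qquad|E\circ\Phi-E\circ\Psi|_\ell\le(1+C\sigma')|\Phi-\Psi|_\ell .
\end{equation}
Second, if $P,P'$ are fields of size $O(\sigma)$ in a fixed finite-dimensional subspace of $C_b^\infty$, then
\begin{equation}\label{bch}
\exp(P')\circ\exp(P)=\exp\big(P+P'+\tfrac12[P,P']\big)+O(\sigma^3).
\end{equation}

A \emph{move} is an operator $(\U H)_k=H_{k-i}\circ\Phi$. We call the integer $i$ its \emph{lag} and $\Phi$ its \emph{map}. Under multiplication of moves, lags add and maps compose. A move is \emph{cheap} if $\Phi=\id+O(\tau)$ and $\|\U G-G\|_\HH=O(\tau)$. A cheap move and its inverse have norm at most $2$. So a product of boundedly many cheap moves and their inverses is cheap.

\smallskip
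\emph{Step 1: the fields $V_1,\dots,V_N$.} The move $\U_j\U_l^{-1}$ has lag $0$ and map $\exp(\e(V_j-V_l))+O(\e^2)$. By lemma~\ref{inv} it changes $G$ by $O(\e)$. Let $k\e=O(\tau)$. By \eqref{chain} and induction, the $k$-th power of this move has map $\exp(k\e(V_j-V_l))+O(k\e^2)$. By telescoping, it changes $G$ by $O(k\e)$. Recall that $\e\le\tau^3$. So for each real $u=O(\tau)$ there is a cheap move of lag $0$ with map $\exp(u(V_j-V_l))+O(\tau^3)$.

Let $\mathcal V$ be the linear span of $V_1,\dots,V_N$ over $\R$. The differences span $\mathcal V$, since $V_j=\sum_lp_l(V_j-V_l)$. Take $P\in\mathcal V$ of size $O(\tau)$ and $A\in\operatorname{span}[\mathcal V,\mathcal V]$ of size $O(\tau^2)$. By \eqref{bch}, a product of the moves above has map $\exp(P+A')+O(\tau^3)$ with $A'\in\operatorname{span}[\mathcal V,\mathcal V]$ of size $O(\tau^2)$. Group commutators of the same moves correct $A'$ to $A$. Thus
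\begin{equation}\label{step1}
\exp(P+A)+O(\tau^3)\ \text{ is the map of a cheap move of lag }0.
\end{equation}
In particular, for $j\ge1$ there is a cheap move with map $\id+\tau V_j+O(\tau^2)$.

\smallskip
\emph{Step 2: choice of a long word.} Let $r=\tau^2/\e^2=2^\nu$. Let $j_1,\dots,j_r$ be independent random indices with law $(p_j)$. Put $\bar D=\sum p_j\U_jG-G$ and $D_j=\U_jG-G-\bar D$. Then
$$
\U_{j_1}\cdots\U_{j_r}G-G=\sum_{i=1}^r\U_{j_1}\cdots\U_{j_{i-1}}D_{j_i}+\sum_{i=1}^r\U_{j_1}\cdots\U_{j_{i-1}}\bar D .
$$
The first sum consists of martingale differences, because $\sum p_jD_j=0$. By \eqref{meansq}, $\E\|\U_{j_1}\cdots\U_{j_i}H\|_\HH^2\le C\|H\|_\HH^2$ for $i\le r$ and non-random $H$. Lemma~\ref{inv} now gives
\begin{equation}\label{cost}
\big(\E\|\U_{j_1}\cdots\U_{j_r}G-G\|_\HH^2\big)^{1/2}\le C(\sqrt r\,\e+r\e^2)\le C\tau .
\end{equation}

For a dyadic block $I\subset\{1,\dots,r\}$ put $\sigma_I=\tau(|I|/r)^{2/5}$ and
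$$
P_I=\e\sum_{k\in I}V_{j_k},\qquad A_I=\frac{\e^2}2\sum_{k,l\in I,\ k<l}[V_{j_k},V_{j_l}],\qquad Z_I=\e^2\sum_{k\in I}Z_{j_k}.
$$
These fields lie in a fixed finite-dimensional space, on which we fix a norm $|\cdot|$. We always have $|Z_I|\le C\e^2|I|\le C\sigma_I^2$. By \eqref{centre}, $P_I$ and $A_I$ are sums of martingale differences. Burkholder's inequality gives
$$
\E|P_I|^{20}+\E|A_I|^{10}\le C(\e^2|I|)^{10}=C\sigma_I^{20}(|I|/r)^2 .
$$
There are $r/|I|$ blocks of each length. So, outside an event of probability $C\Lambda^{-20}$,
\begin{equation}\label{good}
|P_I|\le\Lambda\sigma_I\quad\text{and}\quad|A_I|\le\Lambda^2\sigma_I^2\quad\text{for all dyadic }I.
\end{equation}
For the whole block $J=\{1,\dots,r\}$ we also have $\E|Z_J-\tau^2V_0|^2\le C\tau^2\e^2$.

Take $\Lambda$ large, independently of $\tau$, $\e$ and $g$. By Chebyshev's inequality and \eqref{cost}, some word satisfies \eqref{good} together with
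$$
|Z_J-\tau^2V_0|\le\Lambda\tau\e,\qquad\|\U_{j_1}\cdots\U_{j_r}G-G\|_\HH\le\Lambda\tau .
$$
We fix such a word.

\smallskip
\emph{Step 3: the field $V_0$.} Let $\Phi_I$ be the composition of the maps $F_{j_k}$, $k\in I$, with smaller indices acting first. Put $E_I=\exp(P_I+A_I+Z_I)$ and $R_I=\Phi_I-E_I$. We claim that $|R_I|_\ell\le B\sigma_I^3$ for a large constant $B$, if $\tau_0$ is small and $B\tau_0^2\le1$.

For $|I|=1$ this holds because $R_I=O(\e^3)$ and $\e\le\sigma_I$. Otherwise let $I',I''$ be the first and second halves of $I$, and let $\sigma=\sigma_{I'}=\sigma_{I''}$. Then
$$
R_I=R_{I''}\circ\Phi_{I'}+\big(E_{I''}\circ\Phi_{I'}-E_{I''}\circ E_{I'}\big)+\big(E_{I''}\circ E_{I'}-E_I\big).
$$
We have $A_I=A_{I'}+A_{I''}+\frac12[P_{I'},P_{I''}]$. So the last term is $O(\sigma^3)$ by \eqref{bch} and \eqref{good}. The induction hypothesis gives $\Phi_{I'}=\id+O(\sigma)$ with a constant independent of $B$. By \eqref{chain},
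$$
|R_I|_\ell\le(2+C\tau)B\sigma^3+C\sigma^3\le2^{6/5}B\sigma^3=B\sigma_I^3 .
$$
This proves the claim.

Thus $\U_{j_1}\cdots\U_{j_r}$ is cheap, and its map is $\exp(P_J+A_J+\tau^2V_0)+O(\tau^3)$. Multiply it by the move \eqref{step1} with $P=-P_J$ and $A=-A_J$. By \eqref{bch} we obtain a cheap move, of lag $r$, with map $\id+\tau^2V_0+O(\tau^3)$.

\smallskip
\emph{Step 4: commutators.} Suppose that two cheap moves have maps
$$
\Phi=\id+\tau^aY'+O(\tau^{a+1}),\qquad\Psi=\id+\tau^bY''+O(\tau^{b+1}),\qquad a,b\ge1 .
$$
Write $\Phi=\id+\varphi$ and $\Psi=\id+\psi$. Taylor's formula gives, in the norm $|\cdot|_{\ell-2}$,
$$
\Psi\circ\Phi-\Phi\circ\Psi=(\psi\circ\Phi-\psi)-(\varphi\circ\Psi-\varphi)=\tau^{a+b}[Y',Y'']+O(\tau^{a+b+1}).
$$
Hence $\Psi\circ\Phi\circ(\Phi\circ\Psi)^{-1}=\id+\tau^{a+b}[Y',Y'']+O(\tau^{a+b+1})$ in that norm. This is the map of a group commutator of the two moves, which is cheap and has lag $0$. Starting from steps 1 and 3, we reach $Y$ after fewer than $q$ such operations. Each of them uses two derivatives, so the choice of $\ell$ suffices.
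\end{proof}

For $\lambda\ge1$ let $\Pi_\lambda$ be the Fourier projection onto $\lambda\le|\xi|<2\lambda$, acting in the variable $x$.

\begin{lemma}\label{freq}
Assume \textup{(H)}. For each $M\ge1$ there is $\kappa>0$, independent of $\delta$, such that for all small $h$
$$
\|\Pi_\lambda G\|_\HH\le C\lambda^{-\kappa},\qquad1\le\lambda\le h^{-M}.
$$
\end{lemma}

\begin{proof}
By lemma~\ref{long}, choose finitely many brackets $Y_i$ of weights $q_i\ge8M$ that span uniformly. Put $\kappa=1/\max q_i$. We may assume that $\lambda$ is large.

Let $\eta\in(0,1)$ be a small constant, fixed below. Choose $\tau_i$ of the form $2^{\nu/2}\e$ so that $\delta_i=\tau_i^{q_i}$ satisfies $2^{-q_i/2}\eta<\lambda\delta_i\le\eta$. Then $\tau_i\le\lambda^{-\kappa}\le\tau_0$. For small $h$ we also have $\tau_i\ge C_\eta^{-1}\e^{1/4}\ge\e^{1/3}$. Let $\Phi_i$ be the map given by lemma~\ref{moves} for $Y_i$ and $\tau_i$.

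Let $\Delta$ be the Fourier multiplier with symbol $\psi(\xi/\lambda)$. Here $\psi$ is real, smooth, radial, supported in $1/2\le|\xi|\le4$, and equal to $1$ on $1\le|\xi|\le2$. Put $u=\Delta G$. Taylor's formula and the bounds $\|\nabla^ku\|_\HH\le C\lambda^k\|u\|_\HH$ give
$$
\|u\circ\Phi_i-u-\delta_iY_iu\|_\HH\le C\delta_i(\tau_i+\eta)\lambda\|u\|_\HH .
$$
Uniform spanning gives $\lambda\|u\|_\HH\le2\|\nabla u\|_\HH\le C\sum_i\|Y_iu\|_\HH$. Therefore
$$
\lambda\|u\|_\HH\le C\sum_i\delta_i^{-1}\|u\circ\Phi_i-u\|_\HH+C(\lambda^{-\kappa}+\eta)\lambda\|u\|_\HH ,
$$
with $C$ independent of $\eta$. For small $\eta$ and large $\lambda$ the last term is absorbed, and
\begin{equation}\label{coerc}
\|u\|_\HH\le C\sum_i\|u\circ\Phi_i-u\|_\HH .
\end{equation}

Let $W_i$ be composition with $\Phi_i$, and let $\mathcal K$ be the convolution kernel of $\Delta$. The kernel of $W_i\Delta W_i^{-1}-\Delta$ is
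$$
\mathcal K\big(\Phi_i(x)-\Phi_i(y)\big)\det D\Phi_i(y)-\mathcal K(x-y).
$$
Since $|\Phi_i-\id|_1\le C\delta_i$, it is bounded by $C\delta_i\lambda^d(1+\lambda|x-y|)^{-d-1}$. By Schur's test, $W_i\Delta-\Delta W_i$ has norm $O(\delta_i)$. Hence
$$
\|u\circ\Phi_i-u\|_\HH\le C\|G\circ\Phi_i-G\|_\HH+C\delta_i\le C\lambda^{-\kappa}.
$$
Insert this into \eqref{coerc} and use $\|\Pi_\lambda G\|_\HH\le\|u\|_\HH$.
\end{proof}

Iterating this small gain gives smoothing of infinite order, up to a remainder smaller than any power of $h$.

\begin{proposition}\label{smooth}
Assume \textup{(H)}. Let $s\in\mathbb N$, $M\ge1$ and $0<t_0<T$. For all small $h$ and all $k$ with $t_0\le kh\le T$,
$$
\|S(h)^kg\|_s\le C\big(\|g\|_{-s}+h^M\|g\|_{s+1}\big).
$$
\end{proposition}

\begin{proof}
Write $S=S(h)$. First let $g=\Pi_\omega g$ with $1\le\omega\le h^{-M}$ and $\|g\|_0=1$. We show that for every $\nu\in\mathbb N$
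\begin{equation}\label{rapid}
\|S^kg\|_0\le C_\nu\,\omega^{-\nu},\qquad t_0\le kh\le T.
\end{equation}
Let $\Pi$ be the Fourier projection onto $\omega^{1/2}\le|\xi|\le\omega^2$. Lemma~\ref{stab} gives $\|S^ig\|_{\pm2\nu}\le C\omega^{\pm2\nu}$ for $ih\le T$. Consequently
\begin{equation}\label{stay}
\|(I-\Pi)S^ig\|_0\le C\omega^{-\nu},\qquad ih\le T .
\end{equation}

Take $\kappa$ from lemma~\ref{freq} with $2M$ in place of $M$. Choose an integer $J\ge2\nu/\kappa$ and put $\delta=t_0/J$. Apply lemma~\ref{freq} to an arbitrary initial function $v\in L^2$. Sum the squares of its estimates over $\lambda=2^l\omega^{1/2}\le\omega^2$, $l\ge0$. Averaging over $K/3\le i\le2K/3$, we find $i\le\delta/h$ such that
$$
\|\Pi S^iv\|_0\le C\omega^{-\kappa/2}\|v\|_0 .
$$
Use this $J$ times in succession, starting from $v=g$, and combine it with \eqref{stay}. We obtain $0=i_0\le i_1\le\dots\le i_J\le t_0/h$ with
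$$
\|S^{i_l}g\|_0\le C\omega^{-\kappa/2}\|S^{i_{l-1}}g\|_0+C\omega^{-\nu}.
$$
So $\|S^{i_J}g\|_0\le C\omega^{-\nu}$, and \eqref{rapid} follows by stability.

Next, $\|S^kg\|_{2s}\le C\omega^{2s}$. Interpolating with \eqref{rapid} for $\nu=4s+2$, we get
$$
\|S^kg\|_s\le C\omega^{-s-1}\le C\omega^{-1}\|g\|_{-s}.
$$
For general $g$, sum this estimate over the pieces $\Pi_\omega g$ with $\omega=1,2,4,\ldots$ and $\omega\le h^{-M}$. The rest of $g$ has frequencies $|\xi|<1$ or $|\xi|>h^{-M}$. Its $H^s$ norm is at most $C(\|g\|_{-s}+h^M\|g\|_{s+1})$, and lemma~\ref{stab} applies to it.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Assume that:
\begin{enumerate}
\item $S$ is a shift function of order $m$ on $\R^d$, with generator $L$ given by \eqref{gen};
\item the fields of $S$ satisfy \textup{(H)};
\item numbers $t>0$ and $M\ge1$ are fixed.
\end{enumerate}
Then the following hold for all sufficiently large $n$, with constants independent of $n$ and $f$.
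\begin{enumerate}
\item For every bounded Borel function $f$,
\begin{equation}\label{mainest}
\|S(t/n)^nf-e^{tL}f\|\le C\big(n^{-m}\|f\|_*+\|\osc_{n^{-M}}f\|_*\big).
\end{equation}
\item The left-hand side of \eqref{mainest} is at most
\begin{itemize}
\item $C_\theta\,n^{-m}\|f\|_{C^\theta}$, for each $\theta\in(0,1]$;
\item $Cn^{-m}$, if $f$ is the indicator of a convex Borel set;
\item $Cn^{-m}(\|f\|+\operatorname{Var}f)$, if $d=1$;
\item $Cn^{-m}\operatorname{vol}(B)$, if $f$ is the indicator of a ball $B$ with radius in $[n^{-M},1]$.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
1a) \emph{An estimate in Sobolev spaces.} Put $h=t/n$, $S=S(h)$ and $S'=S(h/2)^2$. We have
$$
S^n-S'^{\,n}=\sum_{k=0}^{n-1}S^{n-1-k}(S-S')S'^{\,k}.
$$
Let $M'\ge1$ be arbitrary and put $\ell=d+2\mu+1$, where $\mu$ is from lemma~\ref{cons}. We use proposition~\ref{smooth} with $s=d+\mu$ and exponent $M'$. For $k\le n/2$ we apply it to the factor $S^{n-1-k}$, and for $k>n/2$ to the factor $S'^{\,k}$. The other two factors are handled by lemmas \ref{stab} and~\ref{cons}. In both cases the $k$-th term, applied to $g$, has $H^d$ norm at most $Ch^{m+1}(\|g\|_{-d}+h^{M'}\|g\|_\ell)$. Hence
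\begin{equation}\label{sob}
\|S^ng-S'^{\,n}g\|_d\le Cn^{-m}\big(\|g\|_{-d}+n^{-M'}\|g\|_\ell\big).
\end{equation}

1b) \emph{Passage to the supremum norm.} Fix $x_0$ and let $\rho(x)=\exp(-\sqrt{1+|x-x_0|^2})$. The family $\rho S\rho^{-1}$ is a shift function with the same maps and the same fields. Its weights $w_j\,\rho/(\rho\circ F_j)$ are bounded in $\mathcal B$ uniformly in $x_0$. It has order $m$ for the operator $\rho L\rho^{-1}$, because the order condition is an identity between Taylor coefficients in $\e$.

Apply proposition~\ref{smooth} and \eqref{sob} to this family and to $\rho g$, where $g\in C_b^\infty$. The Sobolev embedding and its dual give
$$
|u(x_0)|\le C\|\rho u\|_d,\qquad\|\rho g\|_{-d}\le C\|\rho g\|_{L^1}\le C\|g\|_*,\qquad\|\rho g\|_\ell\le C|g|_\ell .
$$
Taking the supremum over $x_0$, we obtain
\begin{gather}
\|S(t/n)^ng\|\le C\big(\|g\|_*+n^{-M'}|g|_\ell\big),\label{A}\\
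\|S(t/n)^ng-S(t/2n)^{2n}g\|\le Cn^{-m}\big(\|g\|_*+n^{-M'}|g|_\ell\big).\notag
\end{gather}
Sum the last inequality over $n,2n,4n,\dots$ and use \eqref{conv}. Also let $n\to\infty$ in \eqref{A}. This gives
\begin{equation}\label{B}
\|S(t/n)^ng-e^{tL}g\|\le Cn^{-m}\big(\|g\|_*+n^{-M'}|g|_\ell\big),\qquad\|e^{tL}g\|\le C\|g\|_* .
\end{equation}
The number $\ell$ does not depend on $M'$.

1c) \emph{Rough data.} Let $r=n^{-M}/2$, and let $\varphi_r\ge0$ be a standard mollifier supported in $B(0,r)$. Put
$$
f_r=\varphi_r*f,\qquad g=\varphi_r*\osc_{2r}f .
$$
If $|y-x|<r$, then $B(x,r)\subset B(y,2r)$. Therefore $|f-f_r|\le g$ everywhere. For any bounded Borel $v$,
$$
\|\varphi_r*v\|_*\le\|v\|_*,\qquad|\varphi_r*v|_\ell\le Cr^{-d-\ell}\|v\|_* .
$$
Take $M'=M(d+\ell)$. By \eqref{B}, the error on $f_r$ is at most $Cn^{-m}\|f\|_*$, and
$$
|e^{tL}(f-f_r)|\le e^{tL}g\le C\|\osc_{2r}f\|_* .
$$
Let $\bar S$ be obtained from $S$ by replacing $c_0$ with the constant $\|c_0\|$. It is a positive shift function with the same fields, and $|S(h)v|\le\bar S(h)|v|$. Inequality \eqref{A} does not use the order condition, so it applies to $\bar S$. Thus
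$$
|S(t/n)^n(f-f_r)|\le\bar S(t/n)^ng\le C\|\osc_{2r}f\|_* .
$$
Adding the three estimates proves \eqref{mainest}.

2) Let $0<r\le1$. In the first three cases $\|\osc_rf\|_*$ is at most $Cr^\theta\|f\|_{C^\theta}$, $Cr$ and $2r\operatorname{Var}f$, respectively. Apply \eqref{mainest} with exponent $m/\theta$ in the first case and $m$ in the other two. For a ball of radius $R\ge r$ we have $\|\osc_rf\|_*\le CR^{d-1}r$ and $\|f\|_*\le\operatorname{vol}(B)$. Apply \eqref{mainest} with exponent $M+m$.
\end{proof}

\begin{remark}
The oscillation term in \eqref{mainest} cannot be dropped. The measure $f\mapsto(S(t/n)^nf)(x)$ has finite support, whereas the law of $X_t$ is absolutely continuous by \eqref{B}. So the approximations do not converge in total variation.
\end{remark}

\section{Applications of the main result}\label{appl}

\subsection{First application: two classical first-order formulas}

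For the function \eqref{three}, the behaviour on rough data is decided by one expression in the coefficients.

\begin{theorem}\label{threeth}
Let $a,b,c\in C_b^\infty(\R)$ with $\inf a>0$, and let $S$ be given by \eqref{three}. Put
$$
\beta=\frac{2b-a'}{2\sqrt a}.
$$
\begin{enumerate}
\item Suppose that $\inf_x\sum_{k=1}^K|\beta^{(k)}(x)|>0$ for some $K$. Then $\|S(t/n)^nf-e^{tL}f\|=O(1/n)$ for every $t>0$ and every $f$ that is bounded and H\"older continuous, or of bounded variation.
\item Suppose that $\beta$ is constant. Then $\liminf_nn^{\theta/2}\mathcal E_n^\theta(t)>0$ for all small $t>0$ and all $\theta\in(0,1]$.
\end{enumerate}
If $a$ and $b$ are real-analytic with a common period, exactly one of these two cases occurs.
\end{theorem}

\begin{proof}
Let $V=\sqrt a\,\partial$. The function \eqref{three} is a shift function with $V_1=2V$, $V_2=-2V$, $V_3=0$ and $\gamma_j=0$. It is even in $\e$, so it has order one. Comparing $L$ with \eqref{gen}, we find $V_0=(b-a'/2)\partial=\beta V$. Therefore
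$$
(\operatorname{ad}V)^kV_0=(V^k\beta)\,V .
$$
Here $V^k\beta$ equals $a^{k/2}\beta^{(k)}$ plus a combination of $\beta',\dots,\beta^{(k-1)}$ with bounded coefficients. So the assumption of item 1 implies (H), and theorem~\ref{main} applies.

If $\beta$ is constant, then $\phi=\pi\int_0^xa^{-1/2}$ is a Brownian coordinate with $(\zeta_1,\zeta_2,\zeta_3)=(2\pi,-2\pi,0)$. Proposition~\ref{lattice} gives item 2.

Finally, if $\beta$ is analytic and not constant, then some derivative of $\beta$ is non-zero at each point. In the periodic case, compactness gives the assumption of item 1.
\end{proof}

For instance, \eqref{three} has the rate $1/n$ on step functions for the equation $u_t=u_{xx}+u_x\sin x$. Example 4.2 of \cite{GR} obtains this rate for data with four derivatives.

\begin{example}\label{euler}
Consider the It\^o equation $dX=b(X)\,dt+\sum_{i=1}^D\sigma_i(X)\,dW^i$ in $\R^d$, with $b,\sigma_i\in C_b^\infty$, and the scheme
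$$
X_{k+1}^n=X_k^n+\frac tn\,b(X_k^n)+\sqrt{\frac tn}\,\sum_{i=1}^D\sigma_i(X_k^n)\,z_{k+1}^i,\qquad X_0^n=X_0=x,
$$
where the $z_k^i$ are independent fair signs. Put $\sigma_0=b-\frac12\sum_i(\sigma_i\cdot\nabla)\sigma_i$. Suppose that finitely many brackets of length at least two of $\sigma_0,\dots,\sigma_D$ span uniformly. Then
$$
\sup_x\ \sup_{A\ \mathrm{convex\ Borel}}\big|\mathbb P(X_n^n\in A)-\mathbb P(X_t\in A)\big|\le\frac Cn .
$$
\end{example}

\begin{proof}
The transition operator is a shift function that is even in $\e$, so it has order one. Its fields are $V_0=\sigma_0$ and $\sum_iz^i\sigma_i$, $z\in\{\pm1\}^D$. The latter have the same linear span over $\R$ as $\sigma_1,\dots,\sigma_D$. So (H) holds, and theorem~\ref{main} applies.
\end{proof}

\subsection{Second application: arbitrary order for every elliptic operator}

Condition (H) concerns the Chernoff function, and not only the operator $L$. In the elliptic case it can always be arranged.

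\begin{theorem}\label{anyorder}
Let $L=\sum a_{ik}\partial_i\partial_k+\sum b_i\partial_i+c$ be uniformly elliptic on $\R^d$, with real coefficients in $C_b^\infty$. For every $m$ there is a positivity preserving shift function for $L$ that has order $m$ and satisfies \textup{(H)}. Its number of shifts depends only on $d$ and $m$. Consequently,
$$
\|S(t/n)^nf-e^{tL}f\|=O(n^{-m})
$$
for every $t>0$, every bounded H\"older function $f$, and every indicator $f$ of a convex Borel set.
\end{theorem}

\begin{proof}
Let $\sigma=(2a)^{1/2}$ be the positive definite square root, with columns $\sigma_i$. For $1\le i\le d$ put
$$
Y_i=\cos x_i\cdot\sigma_i,\qquad Y_{d+i}=\sin x_i\cdot\sigma_i .
$$
Then $L=\frac12\sum_{i=1}^{2d}Y_i^2+Y_0+c$ for some field $Y_0\in C_b^\infty$. Moreover $[Y_i,Y_{d+i}]=\sigma_{ii}\,\sigma_i$. The diagonal entries $\sigma_{ii}$ are bounded below, so these $d$ commutators span uniformly.

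We use the existence theorem for cubature on Wiener space \cite{LV}. It provides finitely many continuous paths $\omega_j=(\omega_j^0,\dots,\omega_j^{2d})$ of bounded variation on $[0,1]$, starting at $0$, and weights $p_j>0$, with the following property. For each word of weight at most $2m+1$, the letter $0$ being counted twice, the $p_j$-average of the iterated integrals of the $\omega_j$ equals the expected iterated Stratonovich integral of $(s,W_s^1,\dots,W_s^{2d})$.

Solve
$$
dy=\e\sum_{i=1}^{2d}Y_i(y)\,d\omega_j^i+\e^2Y_0(y)\,d\omega_j^0,\qquad y(0)=x,
$$
and put
$$
F_j(\e,x)=y(1),\qquad w_j(\e,x)=p_j\exp\Big(\e^2\int_0^1c(y)\,d\omega_j^0\Big),\qquad c_0=0 .
$$
The Taylor expansion of $w_j\cdot f\circ F_j$ in $\e$ is $p_j$ times the series of iterated integrals of $\omega_j$, with the letters replaced by $\e Y_i$ and $\e^2(Y_0+c)$. For Brownian motion, the expectation of that series is the formal exponential of $\e^2L$; see \cite{LV}. So \eqref{shift} is a positive shift function of order $m$ for $L$.

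Its fields are $V_j=\sum_{i\ge1}\omega_j^i(1)Y_i$ for $j\ge1$. Since $\sum_jp_j\omega_j^i(1)\omega_j^k(1)=\delta_{ik}$, each $Y_i$ with $i\ge1$ is a linear combination of the $V_j$ with constant coefficients. Hence the brackets $[V_j,V_l]$ span uniformly, and theorem~\ref{main} applies.
\end{proof}

\begin{remark}
Replacing $F_j$ and $\log w_j$ by their Taylor polynomials of degree $2m+1$ in $\e$ changes neither the order nor the fields. The Chernoff function of theorem~\ref{anyorder} then becomes a finite explicit expression in $\sigma$, $b$, $c$, their derivatives, and $\sin x_i$, $\cos x_i$.
\end{remark}

\end{document}
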